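\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Exact orders of piecewise constant approximation\\ on convex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the best $L_p$-approximation by piecewise constants on
$N$ convex cells for every Sobolev or Sobolev--Slobodeckij space $W^r_q(\Omega)$
embedded in $L_p(\Omega)$, limiting embeddings included. On a bounded convex
domain $\Omega\subset\R^d$, $d\ge2$, this order is $N^{-r/d}$ for $r\le1$,
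$N^{-r/(d+r-1)}$ for $1\le r\le2$, and $N^{-2/(d+1)}$ for $r\ge2$. It is attained
by slicing the cells of a power diagram. We also solve the saturation problem: if
$f\in W^2_q(\Omega)\subset L_p(\Omega)$, then the error is $o(N^{-2/(d+1)})$ if and
only if the level surfaces of $f$ have zero Gauss curvature almost everywhere.
\end{abstract}

\section{Introduction}

The accuracy of piecewise polynomial approximation depends on how freely the
partition may follow the function. Adaptive partitions built from dyadic cubes
have been studied in depth since the work of Birman and Solomyak~\cite{BS}; see
\cite{DeV,Br}. Allowing arbitrary convex cells is known to raise the order of
approximation by piecewise constants, but the exact order has been found for only
part of the Sobolev scale. In this paper we find it for the whole scale.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain, for example a cube.
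A \emph{convex partition} of a bounded convex domain $U$ is a finite family of
disjoint open convex subsets of $U$, called \emph{cells}, that cover $U$ up to a
null set. For $1\le p\le\infty$ put
\[
E_N(f,U)_p:=\inf_s\|f-s\|_{L_p(U)},\qquad E_N(f)_p:=E_N(f,\Omega)_p,
\]
where $s$ runs over the functions that are constant on the cells of some convex
partition of $U$ with at most $N$ cells. Intersecting cells with $U$ shows that
$E_N(f,U)_p\le E_N(f)_p$ when $U\subset\Omega$. We write $|\cdot|$ for the
Lebesgue measure of a set, the Euclidean norm of a vector, and the operator norm
of a matrix or multilinear form.

Let $r>0$ and $1\le q\le\infty$. For integer $r$, $W^r_q(U)$ is the Sobolev space,
with seminorm $|f|_{W^r_q(U)}=\|D^rf\|_{L_q(U)}$. Otherwise it is the
Sobolev--Slobodeckij space, normed by
$\|f\|_{W^{\lfloor r\rfloor}_q(U)}+|f|_{W^r_q(U)}$, where
\[
|f|_{W^r_q(U)}=\Big(\int_U\int_U
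\frac{|D^{\lfloor r\rfloor}f(x)-D^{\lfloor r\rfloor}f(y)|^q}{|x-y|^{d+\{r\}q}}
\,dy\,dx\Big)^{1/q},\qquad \{r\}=r-\lfloor r\rfloor.
\]
For $q=\infty$ we take the H\"older seminorm. The embedding
$W^r_q(\Omega)\subset L_p(\Omega)$ holds exactly when
\begin{equation}\label{adm}
\theta:=\frac rd+\frac1p-\frac1q\ge0,\qquad
\text{with $q=1$ if $\theta=0$ and $p=\infty$}.
\end{equation}
We then call the triple $(r,q,p)$ \emph{admissible}, and denote by $E_N(W^r_q)_p$
the supremum of $E_N(f)_p$ over the unit ball of $W^r_q(\Omega)$.

The earlier results concern a cube. For $r\le1$ and $\theta>0$ one has
$E_N(W^r_q)_p=O(N^{-r/d})$ by \cite{BS}. The limiting case $\theta=0$ is covered
by approximation on differences of dyadic cubes; see Cohen, DeVore, Petrushev and
Xu~\cite{CDPX} and Brudnyi~\cite{Br}. Cells of bounded aspect ratio cannot do
better than $N^{-1/d}$ for a smooth non-constant function~\cite{D11}. With thin
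cells, Kochurov~\cite{Koch} for $d=2$ and Davydov~\cite{D11,D12} for all $d$
reached the order $N^{-2/(d+1)}$, which holds on $W^2_p$. Davydov, Kozynenko and
Skorokhodov~\cite{DKS} extended this order to $W^2_q$ under the restriction
\begin{equation}\label{old}
\frac2{d+1}+\frac1p-\frac1q\ge0 .
\end{equation}
When \eqref{old} fails, their bound on $W^2_q$ is
$O(N^{-\max\{d\theta,\,1/d\}})$ for $\theta>0$. For $r<2$ they proved that
$E_N(W^r_q)_\infty\ne o(N^{-r/d})$, and left open whether the order
$N^{-2/(d+1)}$ persists for $\frac{2d}{d+1}\le r<2$. To our knowledge these are
the best results available.

Our main result (Theorem~\ref{upper} and Corollary~\ref{final}) is that, for
\emph{every} admissible triple,
\begin{equation}\label{main}
E_N(W^r_q)_p\asymp N^{-\beta(r)},\qquad
\beta(r):=\begin{cases}
r/d,&0<r\le1,\\[2pt]
r/(d+r-1),&1\le r\le2,\\[2pt]
2/(d+1),&r\ge2.
\end{cases}
\end{equation}
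Thus the restriction \eqref{old} can be dropped altogether. Moreover, thin cells
improve on $N^{-1/d}$ as soon as $r>1$, while the order $N^{-2/(d+1)}$ fails for
every $r<2$ and every $p$. The failure occurs even for individual functions
(Theorem~\ref{lower}). The upper estimate for $r\le1$ is not new, and is included
because the same proof gives it.

We next ask which functions admit a faster rate than $N^{-2/(d+1)}$. For
$f\in C^2$ this is impossible if the Hessian is definite at some point, as shown
in \cite{D12} for $p=\infty$ and in \cite{Koz} for $p<\infty$. The decisive
quantity turns out to be a different one. For $a\in\R^d$ and a symmetric matrix
$H$ let
\[
J(a,H):=-\det\begin{pmatrix}H&a\\a^\top&0\end{pmatrix},\qquad
\K f:=|J(\nabla f,D^2f)|^{\frac1{d+1}},\qquad
\frac1\tau:=\frac2{d+1}+\frac1p .
\]
At a regular point of a smooth function, $\K f=|\nabla f|\,|K|^{1/(d+1)}$, where
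$K$ is the Gauss curvature of the level surface. For
$f\in W^2_q(\Omega)\subset L_p(\Omega)$ we prove that
\begin{equation}\label{asym}
c\,\|\K f\|_{L_\tau(\Omega_+)}\le\liminf_{N\to\infty}N^{\frac2{d+1}}E_N(f)_p
\le\limsup_{N\to\infty}N^{\frac2{d+1}}E_N(f)_p\le C\|\K f\|_{L_\tau(\Omega)},
\end{equation}
where $\Omega_+$ is the set on which the form $D^2f$ is definite on
$(\nabla f)^\perp$. If $d=2$ or $f$ is convex, the two norms coincide. In every
dimension we show that
\begin{equation}\label{sat}
E_N(f)_p=o\big(N^{-\frac2{d+1}}\big)\quad\Longleftrightarrow\quad
\K f=0\ \text{ a.e. in }\Omega .
\end{equation}

As in \cite{D12,DKS}, we first approximate $f$ by affine functions on coarse
cells and then slice each cell orthogonally to an average gradient. The gain comes
from the choice of the coarse cells. They equidistribute a measure that controls
$\nabla f$ in the Lebesgue norm supplied by the Sobolev embedding, rather than in
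$L_q$, and all of them receive the same number of slices. Besicovitch coverings by
sets of equal measure go back to Rozenblum's work in spectral theory~\cite{Roz}.
We turn such a covering into a convex partition by means of its power
diagram~\cite{Aur}. The form of \eqref{asym} is modelled on the asymptotic theory
of anisotropic piecewise linear approximation, where the Hessian determinant plays
the role of $J$; see \cite{BBS,CM}.

Section~\ref{cells} contains the construction and counting of the cells. The upper
estimates are proved in Section~\ref{above} and the lower estimates in
Section~\ref{below}.

\section{Counting convex cells}\label{cells}

In this section $U$ is a bounded convex domain, $w\ge1$ is locally integrable on
$\R^d$, and $\mu(A):=\int_Aw\,dx$. For $t>0$, let $U_t$ be the union of all open
balls of volume $t$ centred in $U$. We use Besicovitch's theorem
\cite[Theorem~2.7]{Mat}: if every point of a bounded set is the centre of a given
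closed ball, then at most countably many of these balls cover the set with
multiplicity at most a constant $b_d$.

\begin{lemma}\label{cover}
For every $t>0$ there are $n\le b_d\,\mu(U_t)/t$ open balls $B_j\subset U_t$ with
$|B_j|\le\mu(B_j)=t$, and convex sets $\omega_j\subset B_j$, such that the
non-empty $\omega_j$ form a convex partition of $U$.
\end{lemma}

\begin{proof}
The $\mu$-measure of a ball centred at $x\in U$ increases continuously from $0$ to
$\infty$ with the radius. So exactly one such ball has measure $t$. Its volume is
at most $t$ because $w\ge1$, and hence it lies in $U_t$. By Besicovitch's theorem
we can select balls $B_j$ among these, with distinct centres $x_j$ and radii
$\rho_j$, whose closures cover $U$ with multiplicity at most $b_d$. Their number
$n$ satisfies $nt\le b_d\,\mu(U_t)$. Put
\[
\pi_j(x):=|x-x_j|^2-\rho_j^2,\qquad
\omega_j:=\{x\in U:\ \pi_j(x)<\pi_i(x)\text{ for all }i\ne j\}.
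\]
The differences $\pi_i-\pi_j$ are non-constant affine functions. Therefore the
$\omega_j$ are open, convex and disjoint, and they cover $U$ up to finitely many
hyperplanes. On $\omega_j$ we have $\pi_j=\min_i\pi_i\le0$, since the closed balls
cover $U$. As $\omega_j$ is open, $\omega_j\subset B_j$.
\end{proof}

\begin{lemma}\label{slice}
Suppose that for each ball $B$ of Lemma~\ref{cover} there is an affine function
$\ell_B$ with
\[
\|f-\ell_B\|_{L_p(B)}\le A_1t^{1/p},\qquad
|B|^{\frac1d+\frac1p}|\nabla\ell_B|\le A_2t^{1/p}.
\]
Then, for $m\in\mathbb N$ and $N\ge b_d\,m\,\mu(U_t)/t$,
\[
E_N(f,U)_p\le C(d)\,\mu(U_t)^{1/p}\,(A_1+A_2/m).
\]
\end{lemma}

\begin{proof}
Cut $B_j$ into $m$ slabs of width $2\rho_j/m$ orthogonal to $\nabla\ell_{B_j}$, or
to any direction if this gradient is zero. This divides $\omega_j$ into at most
$m$ convex cells. On each of them let $s$ be the value of $\ell_{B_j}$ on the
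middle hyperplane of the slab. Then
$|\ell_{B_j}-s|\le|\nabla\ell_{B_j}|\rho_j/m$ on $\omega_j$, so
\[
\|f-s\|_{L_p(\omega_j)}\le C(d)\,t^{1/p}(A_1+A_2/m).
\]
There are at most $nm\le N$ cells. Take the $\ell_p$-norm over $j$ and use
$nt\le b_d\,\mu(U_t)$.
\end{proof}

\section{Upper estimates}\label{above}

We use two standard facts about a bounded convex domain $U$; see
\cite{AF,Stein,Tri}. First, there is a bounded extension operator
$W^r_q(U)\to W^r_q(\R^d)$. Second, $W^r_q(U)\subset L_p(U)$ for admissible
$(r,q,p)$. Applied to derivatives, this gives $W^r_q(U)\subset W^k_{q'}(U)$
whenever $k<r$ is an integer and $(r-k,q,q')$ is admissible.

For a ball $B$ with centre $x_B$, write $g_B$ for the mean of $g$ over $B$, and put
\[
\ell_B:=f_B\quad\text{if }r\le1,\qquad
\ell_B(x):=f_B+\langle(\nabla f)_B,x-x_B\rangle\quad\text{if }r>1 .
\]
If $r\le2$ and $(r,q,p)$ is admissible, then
\begin{equation}\label{SP}
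\|f-\ell_B\|_{L_p(B)}\le C(d,r,p,q)\,|B|^{\theta}\,|f|_{W^r_q(B)} .
\end{equation}
On the unit ball this is the embedding combined with the Poincar\'e inequality
$\|f-\ell_B\|_{W^r_q(B)}\le C|f|_{W^r_q(B)}$. The general case follows by scaling.
In the same way,
\begin{equation}\label{SPd}
\|f-\ell_B\|_{L_\infty(B)}\le C(d)\sum_{k=2}^d\|D^kf\|_{L_{d/k}(B)},
\qquad f\in W^d_1(B).
\end{equation}
Indeed, on the unit ball the left side is at most
$C\|f-\ell_B\|_{W^d_1(B)}\le C\sum_{k=2}^d\|D^kf\|_{L_1(B)}$, and both sides of
\eqref{SPd} are invariant under dilations.

Define $u\in[1,d]$ by $\frac1u:=\min\{1,\frac1d+\frac1p\}$. If $r>1$ and $(r,q,p)$
is admissible, then so is $(r-1,q,u)$, and hence $\nabla f\in L_u$. By H\"older's
inequality,
\begin{equation}\label{grad}
|B|^{\frac1d+\frac1p}|\nabla\ell_B|\le
|B|^{\frac1d+\frac1p-\frac1u}\|\nabla f\|_{L_u(B)},
\end{equation}
where the exponent on the right is non-negative.

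We call the triple $(d,1,\infty)$ with $d\ge3$ \emph{exceptional}. Every other
admissible triple with $r>2$ reduces to the case $r=2$, because
$W^r_q\subset W^2_{q'}$ for some $q'$ with $(2,q',p)$ admissible. If $p<\infty$,
take $\frac1{q'}=\min\{1,\frac2d+\frac1p\}$. If $p=\infty$, then $\theta>0$, and
we take any positive $\frac1{q'}\in[\frac2d-\theta,\frac2d)$. It therefore
suffices to describe the construction for $r\le2$ and for the exceptional triple.
Set
\[
\bar r:=\min\{r,2\},\qquad \sigma:=d-1+\max\{\bar r,1\},
\qquad\text{so that}\qquad\beta(r)=\bar r/\sigma .
\]

\begin{algorithm}\label{alg}
Let $\|f\|_{W^r_q(\Omega)}=1$, and extend $f$ boundedly to $\R^d$. For
$r\in\{1,2\}$ put $G:=|D^rf|$. For non-integer $r<2$ put
\[
G(x):=\Big(\int_{\R^d}
\frac{|D^{\lfloor r\rfloor}f(x)-D^{\lfloor r\rfloor}f(y)|^q}{|x-y|^{d+\{r\}q}}
\,dy\Big)^{1/q},
\]
with the supremum of the H\"older quotient if $q=\infty$. Define
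\[
w:=\begin{cases}
1+G^q,&r\le1,\\
1+|\nabla f|^u+G^q,&1<r\le2,\\
1+\sum_{k=1}^d|D^kf|^{d/k}&\text{for the exceptional triple},
\end{cases}
\]
omitting $G^q$ if $q=\infty$. Let $M=M(r,p,q,\Omega)$ be an upper bound for
$\mu(\Omega_1)$, as provided by the extension and embedding theorems. Given
$N\ge2b_dM$, put
\[
t:=(2b_dM/N)^{d/\sigma}\le1,\qquad m:=\lceil t^{1-\sigma/d}\rceil .
\]
Partition $\Omega$ as in Lemma~\ref{cover}, and cut each cell into $m$ slices as
in Lemma~\ref{slice}, using the functions $\ell_B$ defined above.
\end{algorithm}

\begin{theorem}\label{upper}
Let $(r,q,p)$ be admissible. Then, for all $f\in W^r_q(\Omega)$ and
$N\in\mathbb N$,
\[
E_N(f)_p\le C(r,p,q,\Omega)\,N^{-\beta(r)}\,\|f\|_{W^r_q(\Omega)} .
\]
\end{theorem}

\begin{proof}
We may assume that we are in the setting of Algorithm~\ref{alg}, since for
$N<2b_dM$ the estimate follows from $E_N(f)_p\le\|f\|_{L_p(\Omega)}$. As
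$\sigma\ge d$, we have $m\le2t^{1-\sigma/d}$. Hence
\[
b_d\,m\,\mu(\Omega_t)/t\le2b_dMt^{-\sigma/d}=N .
\]
Let $B$ be one of the balls, so that $|B|\le\mu(B)=t$. If $r\le2$, then
$|f|_{W^r_q(B)}\le\|G\|_{L_q(B)}\le Ct^{1/q}$. This is also true for $q=\infty$,
where $G\le C$. Since $\theta\ge0$, inequality \eqref{SP} gives
\[
\|f-\ell_B\|_{L_p(B)}\le Ct^{\theta+\frac1q}=Ct^{\frac rd+\frac1p}.
\]
For the exceptional triple, \eqref{SPd} gives
$\|f-\ell_B\|_{L_\infty(B)}\le C\sum_{k=2}^dt^{k/d}\le Ct^{2/d}$. So in all cases
Lemma~\ref{slice} applies with $A_1=Ct^{\bar r/d}$.

If $r\le1$, we can take $A_2=0$. If $r>1$, then $w\ge|\nabla f|^u$, and
\eqref{grad} allows $A_2=t^{1/d}$. In that case $m\ge t^{(1-\bar r)/d}$, so
$A_2/m\le t^{\bar r/d}$. We conclude that
$E_N(f)_p\le Ct^{\bar r/d}\le CN^{-\bar r/\sigma}$.
\end{proof}

We now sharpen the estimate for a fixed function by adapting the coordinates
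locally. If $a\ne0$, let $\lambda_1,\dots,\lambda_{d-1}$ be the eigenvalues of the
quadratic form $H$ restricted to $a^\perp$. The definition of $J$ gives
\begin{equation}\label{J}
J(T^\top a,T^\top HT)=(\det T)^2J(a,H),\qquad
J(a,H)=|a|^2\lambda_1\cdots\lambda_{d-1}.
\end{equation}
In particular $|J(a,H)|\le|a|^2|H|^{d-1}$.

\begin{lemma}\label{matrix}
For every $a\in\R^d$ and every symmetric matrix $H$,
\[
\inf_{|\det T|=1}|T^\top a|^2\,|T^\top HT|^{d-1}=|J(a,H)| .
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from \eqref{J}, and the case $a=0$ is trivial. For
$a\ne0$, choose an orthonormal basis whose last vector is $a/|a|$ and whose other
vectors diagonalize $H$ on $a^\perp$. In this basis let $T$ be diagonal, with
entries $(|\lambda_i|+\eta)^{-1/2}$ for $i<d$ and last entry $\xi$, where
$\eta,\xi>0$. Then
\[
(\det T)^{-2}|T^\top a|^2\,|T^\top HT|^{d-1}
=|a|^2\,|T^\top HT|^{d-1}\prod_{i<d}(|\lambda_i|+\eta).
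\]
The left side is unchanged if $T$ is multiplied by a scalar, and
$\lim_{\xi\to0}|T^\top HT|\le1$. Let $\xi\to0$ and then $\eta\to0$.
\end{proof}

\begin{theorem}\label{limsup}
Let $(2,q,p)$ be admissible and $f\in W^2_q(\Omega)$. Then
$\K f\in L_\tau(\Omega)$ and
\[
\limsup_{N\to\infty}N^{\frac2{d+1}}E_N(f)_p\le C(d,p,q)\,\|\K f\|_{L_\tau(\Omega)} .
\]
\end{theorem}

\begin{proof}
If $q=\infty$, replace it by $q=d$. Integrability follows from H\"older's
inequality, since $(\K f)^{d+1}\le|\nabla f|^2|D^2f|^{d-1}$ and
$\frac2u+\frac{d-1}q\le\frac{d+1}\tau$. Extend $f$ to $\R^d$, and for convex
domains $U\subset\Omega$ put
\[
\Lambda(U):=\limsup_{N\to\infty}\big(N^{\frac2{d+1}}E_N(f,U)_p\big)^\tau .
\]
The constants in this proof depend only on $d,p,q$.

\emph{Step 1.} We show that for all $\alpha,\gamma>0$ and $|\det T|=1$,
\begin{equation}\label{loc}
\Lambda(U)\le C(\alpha^2\gamma^{d-1})^{\frac\tau{d+1}}\int_U
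\Big(1+\frac{|T^\top\nabla f|^u}{\alpha^u}
+\frac{|T^\top D^2f\,T|^q}{\gamma^q}\Big)\,dx .
\end{equation}
Passing to $f\circ T$ on $T^{-1}U$ preserves convexity, volumes and errors, so we
may assume that $T$ is the identity. Let $w$ be the integrand in \eqref{loc}. By
\eqref{SP} and \eqref{grad}, Lemma~\ref{slice} applies with $A_1=C\gamma t^{2/d}$
and $A_2=\alpha t^{1/d}$. Define $t$ and $m$ by
\[
N=4b_d\,\mu(U)\,\alpha\gamma^{-1}t^{-\frac{d+1}d},\qquad
m=\lceil\alpha\gamma^{-1}t^{-1/d}\rceil .
\]
For large $N$ we have $\mu(U_t)\le2\mu(U)$ and $m\le2\alpha\gamma^{-1}t^{-1/d}$.
Thus $N\ge b_d\,m\,\mu(U_t)/t$, and
\[
E_N(f,U)_p\le C\mu(U)^{1/p}\gamma t^{2/d}
\le C\mu(U)^{1/\tau}(\alpha^2\gamma^{d-1})^{\frac1{d+1}}N^{-\frac2{d+1}} .
\]
This proves \eqref{loc}.

\emph{Step 2.} If $\{U^j\}$ is a convex partition of $\Omega$, then
$\Lambda(\Omega)\le\sum_j\Lambda(U^j)$. To see this, take $L_j>\Lambda(U^j)$, put
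$L=\sum_jL_j$, and allow $\lfloor NL_j/L\rfloor$ cells in $U^j$. For large $N$ the
error on $U^j$ can be made at most
\[
L_j^{1/\tau}(NL_j/L)^{-\frac2{d+1}}=L_j^{1/p}(L/N)^{\frac2{d+1}} .
\]
The $\ell_p$-norm of these numbers is $L^{1/\tau}N^{-2/(d+1)}$, so
$\Lambda(\Omega)\le L$.

\emph{Step 3.} Define $g_k:=\Lambda(Q\cap\Omega)/|Q|$ on each open dyadic cube $Q$
of side $2^{-k}$ that meets $\Omega$, and $g_k:=0$ elsewhere. By Step~2,
$\Lambda(\Omega)\le\int g_k$.

Almost every $x\in\Omega$ lies in an open dyadic cube of each size and is a
Lebesgue point of $\nabla f$ in $L_u$ and of $D^2f$ in $L_q$. Fix such a point,
any $T$ with $|\det T|=1$, and any $\alpha>|T^\top\nabla f(x)|$ and
$\gamma>|T^\top D^2f(x)T|$. Then \eqref{loc} gives
$\limsup_kg_k(x)\le3C(\alpha^2\gamma^{d-1})^{\tau/(d+1)}$. Taking the infimum and
using Lemma~\ref{matrix}, we obtain
\[
\limsup_{k\to\infty}g_k\le3C(\K f)^\tau\chi_\Omega\qquad\text{a.e. in }\R^d .
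\]
By \eqref{loc} we also have $g_k\le Cv_k$, where $v_k$ consists of the averages of
$v:=(1+|\nabla f|^u+|D^2f|^q)\chi_\Omega$ over the dyadic cubes of side $2^{-k}$.
Now $v_k\to v$ a.e.\ and $\int v_k=\int v<\infty$. Fatou's lemma applied to
$Cv_k-g_k$ therefore yields
\[
\Lambda(\Omega)\le\limsup_{k\to\infty}\int g_k\le\int\limsup_{k\to\infty}g_k
\le3C\int_\Omega(\K f)^\tau .\qedhere
\]
\end{proof}

\begin{remark}\label{fine}
The bound $\int g_k$ is realized by partitions that refine the dyadic grid of side
$2^{-k}$. By a diagonal choice, the estimate of Theorem~\ref{limsup} is attained
on partitions whose largest cell diameter tends to zero.
\end{remark}

\section{Estimates from below}\label{below}

For $r\le2$ we add a small oscillation to a linear function. The oscillation rules
out long cells, and the linear part rules out thick ones. Let
\[
\varphi(x):=\sum_{k=1}^d2^k\cos x_k .
\]

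\begin{lemma}\label{osc}
Let $0<r\le2$, $0<h\le1$ and $0<\kappa\le\frac14$. Suppose that
$f(x)=x_1+\kappa h^r\varphi(x/h)$ on a bounded convex domain $U$. Then
\[
E_N(f,U)_1\ge c(d)\,\kappa h^r|U|\qquad\text{whenever}\qquad
N\le2^{-d-3}|U|h^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We first show that there is $c_0=c_0(d)>0$ such that
\begin{equation}\label{line}
\int_0^L|\varphi(y+\xi v)-\ell(\xi)|\,d\xi\ge c_0L
\end{equation}
for all $y\in\R^d$, all unit vectors $v$, all $L\ge1$ and all affine $\ell$. Since
$\lfloor L\rfloor\ge L/2$, it is enough to treat $L=1$. The infimum over $\ell$ is
continuous in $(y,v)$ and periodic in $y$, so by compactness we only need to see
that it never vanishes. If it did, the bounded analytic function
$\xi\mapsto\varphi(y+\xi v)$ would be affine on $\R$, and hence constant. But for
$\nu:=\max_k|v_k|>0$, the coefficient of $e^{i\nu\xi}$ in this function is
$\sum_{k:|v_k|=\nu}2^{k-1}e^{\pm iy_k}$. This is non-zero, because the largest
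term has greater modulus than all the others together.

Next we claim that for every convex domain $\omega\subset U$ and every $b\in\R$,
\begin{equation}\label{big}
|\omega|\ge2^{d+2}h^\sigma\quad\Longrightarrow\quad
\int_\omega|f-b|\ge c(d)\,\kappa h^r|\omega| .
\end{equation}
Suppose first that $\diam\omega>2h$. Choose $y,z\in\omega$ with $z-y=2hv$ and
$|v|=1$. For each $x\in\omega$, the segment from $(x+y)/2$ to $(x+z)/2$ lies in
$\omega$ and has length $h$. So the chords of $\omega$ that are parallel to $v$
and have length at least $h$ cover the set $(\omega+y)/2$, whose measure is
$2^{-d}|\omega|$. On each chord $x_1-b$ is affine. By \eqref{line}, scaling and
Fubini's theorem, $\int_\omega|f-b|\ge2^{-d}c_0\kappa h^r|\omega|$.

Now suppose that $\diam\omega\le2h$. Then $\omega$ lies in an axis-parallel cube
of side $2h$, and the assumption on $|\omega|$ forces $\sigma>d$, that is, $r>1$.
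Hence $\partial f/\partial x_1\ge1-2\kappa h^{r-1}\ge\frac12$. Integrating along
the $x_1$-direction, we find
\[
|\{x\in\omega:|f(x)-b|\le h^r\}|\le4h^r(2h)^{d-1}=2^{d+1}h^\sigma\le|\omega|/2 .
\]
Thus $\int_\omega|f-b|\ge h^r|\omega|/2$, and \eqref{big} is proved.

In a partition with at most $2^{-d-3}|U|h^{-\sigma}$ cells, those of measure less
than $2^{d+2}h^\sigma$ cover at most half of $U$. Sum \eqref{big} over the
remaining cells.
\end{proof}

\begin{theorem}\label{lower}
Let $(r,q,p)$ be admissible and $r\le2$. Then $E_N(W^r_q)_p\ge cN^{-\beta(r)}$ for
all $N$, with $c>0$ independent of $N$. Moreover, for every positive sequence
$\eta_N\to0$ there is $f\in W^r_q(\Omega)$ such that
$E_N(f)_p\ne O(\eta_NN^{-\beta(r)})$.
\end{theorem}

\begin{proof}
By H\"older's inequality it suffices to bound the $L_1$-error from below. For
$\psi\in C^\infty(\R^d)$ and $0<h\le1$ put $g:=h^r\psi\,\varphi(\cdot/h)$. Then
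$|D^jg|\le C_\psi h^{r-j}$ on $\Omega$ for $j\le2$. If $r$ is not an integer, it
follows that
\[
|D^{\lfloor r\rfloor}g(x)-D^{\lfloor r\rfloor}g(y)|
\le C_\psi h^{\{r\}}\min\{1,|x-y|/h\}.
\]
For $q<\infty$ the integral
$\int_{\R^d}h^{\{r\}q}\min\{1,|z|/h\}^q|z|^{-d-\{r\}q}dz$ is finite and
independent of $h$. For $q=\infty$ we use
$h^{\{r\}}\min\{1,|z|/h\}\le|z|^{\{r\}}$. So in all cases
\begin{equation}\label{norm}
\sup_{0<h\le1}\|h^r\psi\,\varphi(\cdot/h)\|_{W^r_q(\Omega)}<\infty .
\end{equation}
Apply Lemma~\ref{osc} with $U=\Omega$, $\kappa=\frac14$ and
$h=(2^{-d-3}|\Omega|/N)^{1/\sigma}$. Together with \eqref{norm} for $\psi=1$, this
proves the first assertion for large $N$. For the remaining $N$ it follows by
monotonicity.

For the second assertion, take balls $U^j\subset\Omega$ and functions
$\psi_j\in C_c^\infty(\Omega)$ with disjoint supports such that $\psi_j=1$ on
$U^j$. Choose $0<\kappa_j\le\frac14$ so that $\kappa_j$ times the supremum in
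\eqref{norm} for $\psi_j$ is at most $2^{-j}$. For large integers $N_j$, let
$h_j:=(2^{-d-3}|U^j|/N_j)^{1/\sigma}\le1$ and
\[
f(x):=x_1+\sum_{j=1}^\infty\kappa_jh_j^r\,\psi_j(x)\,\varphi(x/h_j).
\]
Then $f\in W^r_q(\Omega)$. Lemma~\ref{osc} on $U^j$ gives
$E_{N_j}(f)_1\ge c_jN_j^{-\beta(r)}$, where $c_j>0$ does not depend on the choice
of the integers $N_i$. It remains to choose these increasing and so large that
$\eta_{N_j}\le c_j/j$.
\end{proof}

We turn to lower estimates for a given function. They rest on averages of the
derivatives that are adapted to the shape of a cell. Let $\mathbb B$ be the open
unit ball, and fix $0\le\phi\in C_c^\infty(\mathbb B)$ with $\int\phi=1$. By
John's ellipsoid theorem, for each bounded convex domain $\omega$ we can fix a
point $x_\omega$ and a matrix $T_\omega$ with
\[
x_\omega+T_\omega\mathbb B\subset\omega\subset x_\omega+d\,T_\omega\mathbb B .
\]
For a scalar, vector or matrix function $g$ put
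\[
M_\omega g:=\int_{\mathbb B}g(x_\omega+T_\omega z)\,\phi(z)\,dz .
\]
Since $|\det T_\omega|\asymp|\omega|$, we have
$|M_\omega g|\le C(d)|\omega|^{-1}\int_\omega|g|$. Let also
\[
\lambda(a,H):=\min_{|v|=1}\big(|\langle a,v\rangle|+|\langle Hv,v\rangle|\big).
\]
This function is $1$-Lipschitz in each argument, and
$\Omega_+=\{x\in\Omega:\lambda(\nabla f(x),D^2f(x))>0\}$.

\begin{lemma}\label{avg}
Let $\omega\subset\Omega$ be a convex domain, $f\in W^2_1(\Omega)$ and $b\in\R$.
Put $a:=M_\omega\nabla f$, $H:=M_\omega D^2f$ and
$e:=|\omega|^{-1}\int_\omega|f-b|$. Then
\[
|\omega|^2\,|J(a,H)|\le C(d)\,e^{d+1},\qquad
(\diam\omega)^2\,\lambda(a,H)\le C(\Omega)\,e .
\]
\end{lemma}

\begin{proof}
Write $T=T_\omega$ and $F(z)=f(x_\omega+Tz)-b$. Integration by parts gives
\[
T^\top a=-\int_{\mathbb B}F\,\nabla\phi,\qquad
T^\top HT=\int_{\mathbb B}F\,D^2\phi .
\]
Hence $|T^\top a|+|T^\top HT|\le C(d)e$, and the first inequality follows from
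\eqref{J}. For the second, choose a unit vector $z$ with $|Tz|=|T|$ and put
$v=Tz/|T|$. Then
$|T|\,|\langle a,v\rangle|+|T|^2|\langle Hv,v\rangle|\le C(d)e$. It remains to use
$\diam\omega\le2d|T|$ and $\diam\omega\le\diam\Omega$.
\end{proof}

\begin{theorem}\label{liminf}
Let $1\le p\le\infty$ and $f\in W^2_1(\Omega)\cap L_p(\Omega)$. The following
statements hold, with $c=c(d)>0$.
\begin{itemize}
\item[(a)] Let $s_j$ be piecewise constant on a convex partition $\triangle_j$
with at most $N_j$ cells, and let $\max_{\omega\in\triangle_j}\diam\omega\to0$.
Then
\[
\liminf_{j\to\infty}N_j^{\frac2{d+1}}\|f-s_j\|_{L_p(\Omega)}
\ge c\,\|\K f\|_{L_\tau(\Omega)} .
\]
\item[(b)] If $\K f\ne0$ on a set of positive measure, then
$\inf_NN^{\frac2{d+1}}E_N(f)_p>0$.
\item[(c)] $\liminf_{N\to\infty}N^{\frac2{d+1}}E_N(f)_p\ge
c\,\|\K f\|_{L_\tau(\Omega_+)}$.
\end{itemize}
\end{theorem}

\begin{proof}
For a convex partition $\triangle$ of $\Omega$ let
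\[
M_\triangle g:=\sum_{\omega\in\triangle}(M_\omega g)\chi_\omega,\qquad
\K_\triangle:=|J(M_\triangle\nabla f,M_\triangle D^2f)|^{\frac1{d+1}} .
\]
If $s$ is constant on each cell, then Lemma~\ref{avg} and H\"older's inequality
give $\|\K_\triangle\|_{L_\tau(\omega)}\le C(d)\|f-s\|_{L_p(\omega)}$ for
$\omega\in\triangle$. If there are at most $N$ cells, H\"older's inequality for
sums yields
\begin{equation}\label{bern}
\|\K_\triangle\|_{L_\tau(\Omega)}\le C(d)\,N^{\frac2{d+1}}\|f-s\|_{L_p(\Omega)} .
\end{equation}

Let $Z(\triangle,\delta)$ be the union of the cells of diameter greater than
$\delta$. For every $g\in L_1(\Omega)$,
\begin{equation}\label{conv}
\lim_{\delta\to0}\ \sup_\triangle
\int_{\Omega\setminus Z(\triangle,\delta)}|M_\triangle g-g|=0 .
\end{equation}
This is clear for uniformly continuous $g$. It extends by density, because the
operators $M_\triangle$ are uniformly bounded on $L_1(\Omega)$.

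Now let $s_j,\triangle_j,N_j$ be any sequence of approximants, partitions and
bounds on the number of cells. Suppose that a measurable set $A\subset\Omega$
satisfies
\begin{equation}\label{short}
\lim_{j\to\infty}|A\cap Z(\triangle_j,\delta)|=0\qquad\text{for every }\delta>0 .
\end{equation}
By \eqref{conv}, $\K_{\triangle_j}\to\K f$ in measure on $A$. Fatou's lemma and
\eqref{bern} then give
\begin{equation}\label{onA}
\liminf_{j\to\infty}N_j^{\frac2{d+1}}\|f-s_j\|_{L_p(\Omega)}
\ge c\,\|\K f\|_{L_\tau(A)} .
\end{equation}
Taking $A=\Omega$ proves (a).

Suppose that the infimum in (b) is zero. Choose $s_j$ with at most $N_j$ cells
such that $N_j^{2/(d+1)}\|f-s_j\|_{L_p(\Omega)}\le j^{-3}$. Intersect the cells
with a cubic grid of side $1/j$. This leaves $s_j$ unchanged and multiplies the
number of cells by at most $C(\Omega)j^d$. Since $j^{2d/(d+1)-3}\to0$, part (a)
gives $\K f=0$ a.e. This proves (b).

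For (c) we may assume that the lower limit is finite. Choose $N_j\to\infty$ and
$s_j,\triangle_j$ that realize it, so that $\|f-s_j\|_{L_1(\Omega)}\to0$. By
\eqref{onA}, it suffices to verify \eqref{short} for $A=\Omega_+$.

Fix $\delta>0$ and put $Z_j:=Z(\triangle_j,\delta)$. Take a grid of cubes of
diameter $\eta<\delta$, and let $\rho(x)$ be the distance from $x$ to the grid
hyperplanes. Let $\triangle_j'$ be the intersection of $\triangle_j$ with this
grid, and put
\[
\Gamma_j:=\lambda(M_{\triangle_j'}\nabla f,M_{\triangle_j'}D^2f),\qquad
\Gamma:=\lambda(\nabla f,D^2f).
\]
A cell of diameter greater than $\delta$ is not contained in any closed grid cube.
So, by convexity, almost every $x\in Z_j$ lies in a cell of $\triangle_j'$ of
diameter at least $\rho(x)$. The second inequality of Lemma~\ref{avg} now gives
\[
\int_{Z_j}\rho^2\,\Gamma_j\le C\|f-s_j\|_{L_1(\Omega)}\to0 .
\]
As $\rho>0$ a.e., it follows that $\int_{Z_j}\min\{1,\Gamma_j\}\to0$. Hence
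\[
\limsup_{j\to\infty}\int_{Z_j}\min\{1,\Gamma\}
\le\sup_j\|\Gamma_j-\Gamma\|_{L_1(\Omega)} .
\]
The left side does not depend on $\eta$. The right side tends to zero as
$\eta\to0$, by \eqref{conv} and the Lipschitz property of $\lambda$. So the left
side is zero. Since $\Gamma>0$ on $\Omega_+$, we get $|\Omega_+\cap Z_j|\to0$, as
required.
\end{proof}

\begin{corollary}\label{final}
The relation \eqref{main} holds for every admissible triple. If $(2,q,p)$ is
admissible and $f\in W^2_q(\Omega)$, then \eqref{asym} and \eqref{sat} hold, and
$E_N(f)_p\asymp N^{-2/(d+1)}$ unless $\K f=0$ a.e. If, in addition, $d=2$ or $f$
is convex, then $\Omega_+$ may be replaced by $\Omega$ in \eqref{asym}.
\end{corollary}

\begin{proof}
The upper estimate in \eqref{main} is Theorem~\ref{upper}. The lower estimate is
Theorem~\ref{lower} for $r\le2$. For $r>2$ it follows from
Theorem~\ref{liminf}(b) applied to $f(x)=|x|^2$, for which $J=2^{d+1}|x|^2$. The
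statements on individual functions follow from Theorems~\ref{limsup}
and~\ref{liminf}. Finally, where $\K f\ne0$, the eigenvalues $\lambda_i$ in
\eqref{J} are non-zero. If $d=2$ or $f$ is convex, they also have the same sign.
So $\K f=0$ a.e.\ outside $\Omega_+$.
\end{proof}

\begin{remark}
In the plane, the functions $x_1x_2$ and $x_2+x_1^2$ have errors of exact order
$N^{-2/3}$, although their Hessians are nowhere definite. The function $x_1/x_2$
on $(1,2)^2$ has a non-degenerate Hessian but straight level lines, and its error
is $o(N^{-2/3})$.
\end{remark}

\begin{remark}
By Remark~\ref{fine} and Theorem~\ref{liminf}(a), $\|\K f\|_{L_\tau(\Omega)}$ is
the correct asymptotic constant in every dimension, up to factors depending only
on $d,p,q$, among partitions whose cell diameters tend to zero. For $d\ge3$ a
saddle-shaped level surface may contain line segments, and cells of fixed length
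may follow them. We do not know whether $\Omega_+$ can always be replaced by
$\Omega$ in \eqref{asym}. This question concerns only the constant, and affects
neither \eqref{main} nor \eqref{sat}.
\end{remark}

\end{document}
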